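\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{A multipartite entanglement monotone that provably detects quantum phase transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a multipartite entanglement monotone $M_t$ of a finite block of spins and prove that it detects quantum phase transitions, without assuming that singular terms do not cancel. For every periodic finite-range spin Hamiltonian in any dimension, and all but countably many values of the parameter $t$, $M_t$ is nonanalytic wherever the ground-state energy has no convergent fractional power series. This covers all essential and logarithmic singularities. If the ground states have a suitable on-site symmetry, such as reality together with parity, then $M_t$ is analytic exactly when the block state is analytic up to constant changes of local bases, and it detects every second-order transition. It never has a singularity that the state does not have. We apply these results to the chains for which the residual entanglement $\tau_{SEF}$ was proposed as a detector, and to a transition that $\tau_{SEF}$ misses.
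\end{abstract}

\maketitle

\section{Introduction}

Entanglement is the part of a pure many-body state that no choice of local bases can remove. It is a resource for quantum information and a tool for describing correlated matter~\cite{Horodecki,Amico}.

A quantum phase transition (QPT) is a nonanalytic change of the ground state as a coupling varies~\cite{Sachdev}. Since the work of Refs.~\cite{Osterloh,Osborne}, entanglement has been used to locate such points without knowing an order parameter. A given measure can, however, miss a transition or be singular where there is none~\cite{Yang}.

The general results on this problem are conditional. Wu, Sarandy and Lidar~\cite{WSL} showed that concurrence and negativity signal first- and second-order QPTs of two-body Hamiltonians, provided the singular matrix elements neither vanish nor cancel in the measure. Their theorem excludes infinite-order transitions, such as the Berezinskii-Kosterlitz-Thouless (BKT) type. The multipartite extensions~\cite{Cavalcanti,Oliveira} keep the no-cancellation hypothesis. The density-functional approach~\cite{WSLS} needs a nonvanishing derivative instead, and Ref.~\cite{Campos} uses the scaling hypothesis.

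Li, Zhou, Zhang, Bai and Lin~\cite{Li} proposed that multipartite entanglement is a faithful detector. They gave numerical evidence in four spin chains, using the residual squared entanglement of formation $\tau_{SEF}$~\cite{Bai}. More recently, Linh, Hai and Ho~\cite{Linh} proved that the concentratable entanglement~\cite{Beckey} is analytic while the ground state is unique and gapped, and noted that this does not force a singularity at the transition. For Gaussian states they infer one from the dependence on the correlation matrix, without addressing cancellations.

In this paper we prove detection theorems that need no hypothesis on cancellations. They allow any lattice dimension, local dimension and finite-range multi-spin interaction. The detector is an arbitrarily small deformation of the concentratable entanglement. The main idea is that a ground state has already optimized its local bases, so its entanglement determines its energy. We show that one finite block suffices for this and that the dependence is algebraic. Entanglement must then carry the singularities that an algebraic function cannot create.

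\section{Methods}

We place a $d$-level spin on each site of $\mathbb Z^D$ and consider
\begin{equation}
H=\sum_{y\in T}h_y .
\end{equation}
Here $T$ is a sublattice of finite index, $h$ is a Hermitian operator on a finite set $W$, and $h_y$ is its translate to the \emph{window} $W+y$. The ground-state energy per cell, $e(h)$, is the minimum of $\omega(h)$ over $T$-invariant states $\omega$ of the infinite lattice. Any minimizer is called a ground state. If a state, invariant or not, gives every $h_y$ the same value $c$, then $c\ge e(h)$, because a limit of its translation averages is invariant.

Fix a finite block $\Lambda\supseteq W$ with reduced density matrix $\rho$. We purify $\rho$ by one more party $R$, which is the rest of the lattice when the state is pure. The local unitary (LU) group $G=\prod_{x\in\Lambda}U(d)$ acts by conjugation on Hermitian operators. Its invariant polynomials are spanned by the real and imaginary parts of
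\begin{equation}\label{eq:Z}
Z_\pi(\rho)=\Tr\Big[\rho^{\otimes\nu}\bigotimes_{x\in\Lambda}P_x(\pi_x)\Big],
\end{equation}
where $P_x(\pi_x)$ permutes the $\nu$ copies of spin $x$~\cite{Rains,Grassl}. For any representation of a compact group, the invariants are finitely generated and separate orbits. We choose generators $I=(I_1,\dots,I_m)$ among these real and imaginary parts, of degree at most $n$, with $n\ge2$. Explicit degree bounds are given in Ref.~\cite{Turner}.

Let $I_j^0$ be the value of $I_j$ on pure product states, which is $1$ or $0$. For $0<t<1$ we define
\begin{align}
M_t(\rho)&=C(\rho)+\frac1{mn^2}\sum_{j=1}^m t^j\big[I_j^0-I_j(\rho)\big],\label{eq:M}\\
C(\rho)&=\sum_{\emptyset\ne S\subseteq\Lambda}\big(1-\Tr\rho_S^2\big).
\end{align}
The function $2^{-|\Lambda|}C$ is the concentratable entanglement~\cite{Beckey}. A single $Z_\pi$ need not give a monotone, but the sum in Eq.~(\ref{eq:M}) does.

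\begin{lemma}
On pure states of the parties $\Lambda\cup\{R\}$, $M_t$ does not increase on average under local operations and classical communication. Moreover $C/2\le M_t\le3C/2$, so $M_t$ vanishes exactly on fully product states.
\end{lemma}

\begin{proof}
We use the concavity criterion of Vidal~\cite{Vidal}, applied to invariants as in Ref.~\cite{Gadde}. An operation by a party $A$ preserves, on average, the state $\mu$ of all other parties. So it suffices to show that $M_t$ is concave in $\mu$ for each $A$.

Every bipartition has one side omitting $A$, and its two sides have equal purity. Hence $C=\sum_S(1-\Tr\mu_S^2)$, summed over nonempty sets of parties not containing $A$. Along a traceless Hermitian direction $\delta$,
\begin{equation}
C''=-2Q,\qquad Q=\sum_S\|\delta_S\|^2,
\end{equation}
where $\|\cdot\|$ is the Hilbert-Schmidt norm.

Set $\pi_R=\mathrm{id}$. The $\nu$ copies of the pure state are invariant under a common permutation of all parties. Therefore
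\begin{equation}
Z_\pi=\Tr\Big[\mu^{\otimes\nu}\bigotimes_{B\ne A}P_B(\pi_B\pi_A^{-1})\Big].
\end{equation}
Its second derivative has $\nu(\nu-1)$ terms, each with two copies of $\mu$ replaced by $\delta$. In each copy, first trace out the parties whose permutation fixes that copy. Every remaining index then joins two different tensors.

Contracting two tensors over all their shared indices gives a tensor whose norm is at most the product of their norms, by Cauchy-Schwarz. Repeating this bounds each term by the product of all the norms. Since $\|\mu_S\|\le1$ and $\Tr\delta=0$, each term is at most $Q$ in modulus.

The second derivative of $M_t-C$ is thus at most $Q$ in modulus. It follows that $M_t$, $M_t-C/2$ and $3C/2-M_t$ are concave, hence monotones. They vanish on product states, which local measurements can always produce, so they are nonnegative.
\end{proof}

Entanglement does not change when each spin is rotated independently. Such a rotation of a block need not extend consistently to the lattice, and the next lemma removes this difficulty.

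For Hermitian $a,b$ on $W$, write $a\sim_\Lambda b$ if there are unitaries $(u_x)_{x\in\Lambda}$ whose product on every window inside $\Lambda$ conjugates the translate of $a$ into that of $b$. Call $\Lambda$ \emph{sufficient} if $a\sim_\Lambda b$ implies $a\sim_{\mathbb Z^D}b$ for all $a,b$.

\begin{lemma}
Every large enough finite box is sufficient, with a threshold depending only on $d$, $T$ and $W$. For $T=\mathbb Z$ and windows of $w\ge2$ consecutive sites, any interval of at least $3wd^4\log_2(4w)$ sites is sufficient.
\end{lemma}

\begin{proof}
The group $G$ acts on tuples of operators, one for each window in $\Lambda$. The relation $a\sim_\Lambda b$ says that $(a,\dots,a)$ and $(b,\dots,b)$ lie in one orbit. Invariants separate orbits, so the pairs with $a\sim_\Lambda b$ form a real algebraic set.

These sets decrease as the box grows, and they stabilize by Hilbert's basis theorem. A pair in the stable set admits unitaries on every box. A pointwise convergent subsequence gives unitaries on $\mathbb Z^D$.

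For the chain, let $S_r$ be the set of words $(u_1,\dots,u_{w-1})$ that can be continued by $r$ letters so that all $r$ windows conjugate $a$ into $b$. Define $K_r$ likewise, with $b$ replaced by $a$. The $K_r$ are decreasing compact groups, and $S_r$ is empty or a coset of $K_r$.

Let $K\subseteq U(d)^w$ be the stabilizer of $a$, and let $p,q$ project onto the first and last $w-1$ letters. Then
\begin{equation}\label{eq:rec}
K_{r+1}=p\big(K\cap q^{-1}K_r\big),
\end{equation}
and $S_r$ obeys a similar recursion independent of $r$.

There is an $r_0\le(w-1)d^2$ with $\dim K_{r_0+1}=\dim K_{r_0}$. Equation~(\ref{eq:rec}) preserves finite index, so all later groups have the same identity component. Each later strict inclusion at least halves the number of components.

The group $K_{r_0}$ is a projection of an algebraic set in $\mathbb R^N$, with $N=2d^2(w-1+r_0)$, defined in degree at most $2w$. By Milnor's bound~\cite{Milnor} it has at most $(4w)^N$ components. Hence $K_{r+1}=K_r$ for some $r\le r_0+N\log_2(4w)$, and then $w+r\le3wd^4\log_2(4w)$.

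If $a\sim_\Lambda b$ on $w+r$ sites, then $S_{r+1}$ is nonempty, so it equals $S_r$. All later $S_{r'}$ are then nonempty too. Compactness gives a two-sided infinite word.
\end{proof}

This descending-chain argument parallels the finiteness theory of group shifts~\cite{Kitchens}. We also use three published results.

(F1) \emph{Tame geometry}~\cite{Dries,DriesMiller}. A set defined by polynomial inequalities and quantifiers is semialgebraic. If analytic functions on compact intervals are also allowed, it is subanalytic. Consider a bounded subanalytic subset of $\mathbb R\times\mathbb R^N$ with finite fibers over $\mathbb R$. Close to any $\lambda_c$, on either side, it is a finite union of graphs of convergent Puiseux series
\begin{equation}\label{eq:P}
\sum_{j\ge0}a_j|\lambda-\lambda_c|^{j/p},\qquad p\in\mathbb N .
\end{equation}
A subanalytic family of nonempty sets has a subanalytic selection.

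(F2) \emph{Lifting}. Let $\rho(\lambda)$ be any family of Hermitian operators. If $I(\rho(\lambda))$ is analytic, it locally equals $I(\hat\rho(\lambda))$ for an analytic curve $\hat\rho$~\cite{AKLM}. If it is of class $C^n$, the same holds with a Lipschitz curve~\cite{PR}.

(F3) \emph{The Kempf-Ness theorem}~\cite{KN}. Let $\mathfrak g$ consist of the sums of traceless anti-Hermitian one-site operators. If a complex matrix $z$ satisfies $\Tr(X[z,z^\dagger])=0$ for all $X\in\mathfrak g$, its orbit under $\prod_xGL(d,\mathbb C)$ is closed, and $z$ has least norm in it. Closed orbits with equal polynomial invariants coincide.

\section{Results and discussions}

\subsection*{A. QPTs in general lattice models}

We first show that entanglement fixes the energy. This runs opposite to Ref.~\cite{WSLS}, where entanglement is expressed through energy derivatives.

\begin{theorem}
Let $\Lambda$ be sufficient. There is a semialgebraic function $\Phi$, depending only on $d,T,W,\Lambda$ and the generators, such that
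\begin{equation}\label{eq:Phi}
e(h)=\Phi\big(h,I(\rho)\big)
\end{equation}
for every $h$ and every ground state of it. The values of $M_t$ at any $m+1$ distinct $t$ determine $I(\rho)$ affinely.
\end{theorem}

\begin{proof}
Let $L$ be the linear space of Hermitian operators on $\Lambda$ whose marginals on all windows in $\Lambda$ agree up to translation. Define
\begin{equation}\label{eq:min}
\Phi(h,v)=\min\{\Tr h\rho':\ \rho'\in L,\ I(\rho')=v\}.
\end{equation}
This function is semialgebraic by (F1). Since $\rho\in L$, we have $\Phi(h,I(\rho))\le e(h)$.

Conversely, let $\rho'\in L$ have the same invariants as $\rho$. Then $\rho'=U\rho U^\dagger$ with $U\in G$, so the window marginals $a$ of $\rho$ and $b$ of $\rho'$ satisfy $a\sim_\Lambda b$. Sufficiency gives a rotation of the whole lattice after which the ground state has marginal $b$ on every window. Thus $\Tr h\rho'=\Tr hb\ge e(h)$.

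The last claim follows by interpolating the polynomial $t\mapsto M_t$.
\end{proof}

From now on $h(\lambda)$ is analytic on an open interval, and $\rho(\lambda)$ comes from any choice of ground states. We assume no regularity of this choice. We write $e(\lambda)$ and $M_t(\lambda)$ for the resulting functions. The energy is continuous, because $e(h)$ is Lipschitz in $h$.

\begin{theorem}
For all but countably many $t$, the following hold at every $\lambda_c$.

(a) $M_t(\lambda)$ is analytic at $\lambda_c$ if and only if there is an analytic family $\hat\rho(\lambda)$ that is LU equivalent to $\rho(\lambda)$ for every $\lambda$ near $\lambda_c$.

(b) If $\Lambda$ is sufficient and $M_t(\lambda)$ is analytic at $\lambda_c$, then $e(\lambda)$ has a convergent expansion~(\ref{eq:P}) on each side of $\lambda_c$.
\end{theorem}

\begin{proof}
Let $\mathcal S$ be the set of points where some $I_j(\rho(\lambda))$ is not analytic, and $\mathcal S_t$ the set where $M_t(\lambda)$ is not. Both are closed. Also $\mathcal S_t\subseteq\mathcal S$, since $M_t$ is a polynomial in the generators.

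If $M_t(\lambda)$ is analytic at a point for $m+1$ values of $t$, interpolation shows that every $I_j(\rho(\lambda))$ is analytic there. So each point of $\mathcal S$ is missed by at most $m$ values of $t$. Discard these values for a countable dense subset of $\mathcal S$. For every remaining $t$, the closed set $\mathcal S_t$ contains this subset, so $\mathcal S_t=\mathcal S$.

Part (a) now follows from (F2) and the separation of orbits. For part (b), substitute the analytic curves $h(\lambda)$ and $I(\rho(\lambda))$ into Eq.~(\ref{eq:Phi}). The result is bounded and subanalytic near $\lambda_c$, and (F1) applies.
\end{proof}

A function with expansions~(\ref{eq:P}) on both sides cannot have a logarithmic or irrational-power singularity. It is analytic on a punctured neighborhood. If it is infinitely differentiable, both series have only integer powers and agree with its Taylor series, so it is analytic.

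Hence $M_t$ detects every QPT whose energy is smooth but nonanalytic, as at a BKT point. It also detects every logarithmic factor, every irrational exponent and every accumulation point of transitions.

Part (a) shows that $M_t$ raises no false alarms, since it is analytic whenever $\rho(\lambda)$ is. It also shows that $M_t$ is optimal for its block. Where $M_t$ is analytic, every entanglement measure of the block takes the same values as on an analytic family of states.

The exceptional values of $t$ may depend on the model, but a randomly chosen $t$ avoids them with probability one. Any fixed $m+1$ values work jointly for all models. Some exception in part (b) is unavoidable: $H=-\lambda\sum_x\sigma^z_x$ has $e=-|\lambda|$ and product ground states throughout.

\subsection*{B. QPTs in models with an on-site symmetry}

Theorem 2 leaves room for rational exponents, which a singular rotation of the local bases might produce. A symmetry can exclude this.

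Let $\Gamma$ be a group of one-site unitary or antiunitary operators. We say that $\Gamma$ \emph{fixes the frame} if no nonzero traceless anti-Hermitian $X$ satisfies $gXg^{-1}=X$ for all $g\in\Gamma$.

Every irreducible unitary symmetry fixes the frame, by Schur's lemma. So does complex conjugation together with a diagonal unitary having distinct eigenvalues, because a real diagonal anti-Hermitian matrix is zero. The second case includes all real spin-$1/2$ Hamiltonians that conserve the parity $\prod_x\sigma_x^z$. It also includes real spin-$S$ Hamiltonians that conserve $S^z$, and the quantum Potts models.

Let $\Sigma$ be the space of Hermitian operators on $\Lambda$ that are invariant when each $g\in\Gamma$ acts on all sites. If $H$ has this symmetry, averaging over the closure of $\Gamma$ gives ground states with $\rho(\lambda)\in\Sigma$.

\begin{theorem}
Suppose $\Gamma$ fixes the frame and $\rho(\lambda)\in\Sigma$. Let $\Lambda$ be any finite block containing $W$. For all but countably many $t$, the following hold at every $\lambda_c$.

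(a) $M_t(\lambda)$ is analytic at $\lambda_c$ if and only if there are an analytic family $\hat\rho(\lambda)$ and finitely many constant $V_i\in G$ such that, for all $\lambda$ near $\lambda_c$,
\begin{equation}\label{eq:branches}
\rho(\lambda)\in\{V_i\hat\rho(\lambda)V_i^\dagger\}_i .
\end{equation}

(b) In that case $e$ agrees, to the left and right of $\lambda_c$, with functions $e_-$ and $e_+$ that are analytic at $\lambda_c$. If $\Lambda$ is sufficient, then $e=\min(e_-,e_+)$ near $\lambda_c$.

(c) If $\rho(\lambda)$ is continuous and $M_t(\lambda)$ is $C^n$ near $\lambda_c$, then $de/d\lambda$ is Lipschitz near $\lambda_c$.
\end{theorem}

\begin{proof}
Take $\lambda_c=0$. For $a,b\in\Sigma$, the map $X\mapsto\Tr([X,a]b)$ is a real $\Gamma$-invariant linear functional on $\mathfrak g$. The element of $\mathfrak g$ representing it is fixed by $\Gamma$, so it vanishes. Thus
\begin{equation}\label{eq:perp}
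\Tr([X,a]b)=0\qquad(a,b\in\Sigma,\ X\in\mathfrak g).
\end{equation}
In other words, $\Sigma$ is orthogonal to every LU orbit that it meets.

Each orbit therefore meets $\Sigma$ in a finite set. Otherwise, by compactness, a sequence of normalized secants would converge to a unit vector that lies in $\Sigma$ and is tangent to the orbit.

(a) Equation~(\ref{eq:branches}) makes $M_t$ analytic. Conversely, suppose $M_t$ is analytic at $0$. By the proof of Theorem 2, so is $v(\lambda)=I(\rho(\lambda))$. By (F1), the solutions $a\in\Sigma$ of $I(a)=v(\lambda)$ for small $\lambda>0$ form finitely many branches
\begin{equation}
a(\lambda)=\sum_{j\ge0}a_j\lambda^{j/p},\qquad a_j\in\Sigma .
\end{equation}
We show that fractional powers are absent, in the spirit of Rellich's theorem on analytic eigenvalues.

Extend $I$ as a complex polynomial. The identity $I(\sum_ja_js^j)=v(s^p)$ then holds for small complex $s$. Put $s=re^{i\pi/p}$ with $r>0$, and write
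\begin{equation}
z=\sum_ja_js^j=z_1+iz_2,\qquad z_1,z_2\in\Sigma .
\end{equation}
The matrix $z$ has the same invariants as the Hermitian matrix $b=\rho(-r^p)$.

Since $[z,z^\dagger]=-2i[z_1,z_2]$, Eq.~(\ref{eq:perp}) shows that $z$ satisfies the hypothesis of (F3). So does $b$, and hence $\|z\|=\|b\|$. Combining this with $\Tr z^2=\Tr b^2$ gives
\begin{equation}
\|z_1\|^2+\|z_2\|^2=\|b\|^2=\|z_1\|^2-\|z_2\|^2 .
\end{equation}
Therefore $z_2=\sum_ja_jr^j\sin(\pi j/p)=0$ for all small $r$. So $a_j=0$ unless $p$ divides $j$.

The same argument applies to the branches for $\lambda<0$. Every branch thus extends to an analytic curve in $\Sigma$ with invariants $v(\lambda)$ on both sides of $0$.

Now take two such curves $a(\lambda)$ and $b(\lambda)$. By (F1), $b=UaU^\dagger$ on some open subinterval, with $U(\lambda)\in G$ analytic. Differentiation gives
\begin{equation}
b'-Ua'U^\dagger=[U'U^\dagger,b].
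\end{equation}
The right side is tangent to the orbit at $b$. Both terms on the left are orthogonal to that orbit, by Eq.~(\ref{eq:perp}) at $b$ and at $a$. Hence both sides vanish, and $b'=Ua'U^\dagger$.

The curves $a',b'$ again lie in $\Sigma$, so the argument repeats for all derivatives. At one point $\lambda_0$, the constant $V=U(\lambda_0)$ maps the Taylor series of $a$ to that of $b$. Thus $b=VaV^\dagger$ identically. This proves Eq.~(\ref{eq:branches}), with one further $V_i$ for the point $\lambda=0$.

(b) The continuous function $e$ takes its values among finitely many analytic functions. Distinct ones do not meet on a small punctured neighborhood, so $e$ equals a single one on each side.

Some branch $a(\lambda)$ equals $\rho(\lambda)$ along a sequence $\lambda\to0^-$. By analyticity it lies in $L$ for all small $\lambda$, and $\Tr h(\lambda)a(\lambda)=e_-(\lambda)$. If $\Lambda$ is sufficient, Eq.~(\ref{eq:min}) gives $e_-\ge e$ on both sides. Likewise $e_+\ge e$.

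(c) The interpolation argument of Theorem 2 also works with ``$C^n$ near the point'' in place of ``analytic''. After discarding countably many more $t$, the curve $I(\rho(\lambda))$ is therefore $C^n$ near $0$. By (F2), the orbits of $\rho(\lambda)$ and $\rho(\lambda')$ are at distance at most $\kappa|\lambda-\lambda'|$, for a constant $\kappa$.

For $\lambda'$ close to $\lambda$, the difference $\rho(\lambda')-\rho(\lambda)$ is small and normal to the orbit of $\rho(\lambda)$. Its norm therefore equals that distance. So $\rho$ is Lipschitz, and so is $e'=\Tr h'\rho$.
\end{proof}

When $e=\min(e_-,e_+)$, the difference $e_+-e_-$ is zero or changes sign at $\lambda_c$. In the second case it vanishes to odd order, so $e''$ is continuous whenever $e'$ is. Thus \emph{on a sufficient block, $M_t$ detects every second-order QPT of such a model}. The only singularities of the energy that it can miss are odd-order crossings of two analytic branches with identical entanglement.

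For a divergent $e''$, a fractional exponent or an essential singularity, the smallest block $\Lambda=W$ is already enough. By part (c), a divergent $e''$ at a continuous transition is visible in the first $n$ derivatives of $M_t$.

\subsection*{C. The XXZ chain and its BKT point}

All the chains below are real and conserve parity, so Theorem 3 applies to their symmetric ground states. We take $t$ outside the exceptional set. The first is
\begin{equation}
H=\sum_j\big(\sigma^x_j\sigma^x_{j+1}+\sigma^y_j\sigma^y_{j+1}+\Delta\sigma^z_j\sigma^z_{j+1}\big).
\end{equation}
Its energy is infinitely differentiable but not analytic at $\Delta=1$~\cite{YangYang}. Theorem 3(b) shows that $M_t$ is singular there, already for two adjacent spins and the rest of the chain. At $\Delta=-1$ the two-site purity jumps~\cite{WSLS}, so that transition is detected as well.

Reference~\cite{Li} identifies the BKT point by a minimum of $\tau_{SEF}$, found at $\Delta=1$ for each ring size studied. Such a minimum does not by itself certify a transition. An array of decoupled rings of one even size has the same $\tau_{SEF}$ as a single ring, and its ground state is analytic at $\Delta=1$.

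\subsection*{D. The SSH, SSH-XY and cluster-Ising chains}

The energies of these free-fermion chains are built from
\begin{align}
f(a,b)&=\frac1{2\pi}\int_0^{2\pi}|a+be^{ik}|\,dk\nonumber\\
&=\frac{2(a+b)}\pi\Big[1+\frac{\epsilon^2}2\ln\frac1{|\epsilon|}+O(\epsilon^2)\Big],
\end{align}
where $a,b>0$ and $\epsilon=(a-b)/(a+b)$. The second line is the standard expansion of the complete elliptic integral.

The Su-Schrieffer-Heeger (SSH) chain with dimerization $\eta$ is, in spin form, a dimerized XX chain. It has $e=-f(1+\eta,1-\eta)$, so $M_t$ detects its topological transition at $\eta=0$.

The SSH-XY chain of Ref.~\cite{Li} has anisotropies $\gamma_1$ and $\gamma_2$ on alternate bonds. It splits into two Majorana chains, giving
\begin{equation}
e=-f\big(\tfrac{1+\gamma_1}2,\tfrac{1-\gamma_2}2\big)-f\big(\tfrac{1-\gamma_1}2,\tfrac{1+\gamma_2}2\big).
\end{equation}
For $|\gamma_1|<1$, both terms have a logarithm of the same sign at $\gamma_2=-\gamma_1$. Hence $M_t$ detects this entire line.

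Finally, consider the cluster-Ising chain
\begin{equation}
H=-\sum_j\sigma^x_{j-1}\sigma^z_j\sigma^x_{j+1}+\lambda\sum_j\sigma^y_j\sigma^y_{j+1}.
\end{equation}
Here $e=-f(1,\lambda)$ for $\lambda>0$. In the symmetric ground state, each spin is maximally mixed and every two-spin concurrence vanishes~\cite{Smacchia}. The quantity $\tau_{SEF}$ is the squared one-spin entropy minus the squared pairwise entanglements of formation. Thus $\tau_{SEF}=1$ for all $\lambda$, and it misses the transition at $\lambda=1$. By Theorem 3, $M_t$ on three adjacent spins detects it.

\subsection*{E. The XY chain with multi-spin couplings}

The last model of Ref.~\cite{Li} has anisotropy $\gamma$, field $\lambda$, and three- and four-spin couplings $\alpha$ and $\beta$. Its energy is
\begin{align}
e&=-\frac1{2\pi}\int_0^{2\pi}\varepsilon_k\,dk,\quad
\varepsilon_k^2=(\lambda-\xi_k)^2+\gamma^2\sin^2k,\nonumber\\
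\xi_k&=\cos k+2\alpha\cos2k+2\beta\cos3k .
\end{align}
By Wick's theorem, $\rho$ on an interval is a polynomial in the fermionic two-point functions.

For $\gamma=0$, these functions are analytic in $\lambda$ except at critical values of $\xi$. Near each critical value, $-e''=\pi^{-1}\sum_{\xi_k=\lambda}|\xi_k'|^{-1}$ is unbounded. So $M_t$ is singular exactly at the critical values of $\xi$.

For $\gamma\ne0$, the two-point functions are analytic unless $\varepsilon_k$ vanishes. This requires $k=0$ or $k=\pi$, that is,
\begin{equation}\label{eq:lines}
\lambda=2\alpha\pm(1+2\beta).
\end{equation}
At these fields $\varepsilon_k$ vanishes linearly in $k$. By Fatou's lemma, $-e''=(2\pi)^{-1}\int\gamma^2\sin^2k\,\varepsilon_k^{-3}\,dk$ diverges as they are approached. So $M_t$ is singular exactly at the fields~(\ref{eq:lines}).

This corrects two readings of the peaks of $d\tau_{SEF}/d\lambda$ in Ref.~\cite{Li}. For $\gamma=\alpha=1/2$ and $\beta=0$, only $\lambda=0$ and $\lambda=2$ are critical, and the reported point $\lambda=-1$ lies inside a gapped phase. For $\gamma=0.1$ and $\alpha=1/2$, where an additional phase was reported, only $\lambda=-2\beta$ and $\lambda=2+2\beta$ are critical. The other ridges there are crossovers.

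\section{Summary}

We have shown that the multipartite entanglement of one finite block determines the ground-state energy through a semialgebraic function. A single polynomial monotone therefore detects every QPT whose energy lacks a Puiseux expansion, in any periodic finite-range spin model. With a frame-fixing symmetry, it detects every second-order QPT and every nonanalyticity of the block state beyond constant changes of local bases. These statements establish a precise form of the proposal of Ref.~\cite{Li}, with $M_t$ in place of $\tau_{SEF}$. They do not use the no-cancellation hypothesis of Refs.~\cite{WSL,Cavalcanti,Oliveira}.

The results concern the infinite system and give no finite-size scaling estimates. At a BKT point, in particular, the singularity of $M_t$ may be too weak to see numerically. Our bound on a sufficient block is explicit only for chains. We also leave open whether, without any symmetry, a continuous transition with rational exponents can escape all the entanglement measures of a sufficient block.

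\end{document}
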